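# Approximating Elimination Distance and $\mathcal H$-Treewidth with Even Less

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jansen, de Kroon, and Włodarczyk (STOC 2021) proved that an algorithm for vertex deletion to a hereditary union-closed class $\mathcal H$ can be used to compute tree $\mathcal H$-decompositions of width $O(k^5)$ and $\mathcal H$-elimination forests of depth $O(k^3)$, where $k$ is the respective optimum. The deletion algorithm may be either an exact FPT algorithm or a constant-factor approximation. We give a short proof of this theorem, with width $O(k)$ and depth $O(k^2)$, that cites only the algorithmic form of Menger's theorem.

The main new step turns any tree $\mathcal H$-decomposition into an elimination forest by a binary search for the root of an optimal forest. It replaces the separation decompositions, quotient graphs, and treedepth algorithms used both in the original proof and in the improvement by the same authors (ESA 2023). The tree $\mathcal H$-decomposition is obtained by a streamlined form of the exchange argument from the latter paper.

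## 1 Introduction

Vertex-deletion problems are usually parameterized either by the solution size or by a width measure of the input graph. Two hybrid parameters combine these choices. For a graph class $\mathcal H$, the *$\mathcal H$-elimination distance* $\mathbf{ed}_{\mathcal H}$ [2] and the *$\mathcal H$-treewidth* $\mathbf{tw}_{\mathcal H}$ [5] are variants of treedepth and treewidth in which the leaves of a decomposition may hold arbitrarily large subgraphs from $\mathcal H$ at no cost. To use these parameters, an algorithm must first find a good decomposition.

Jansen, de Kroon, and Włodarczyk reduced this task to $\mathcal H$-DELETION, the problem of finding a smallest set $X$ with $G-X\in\mathcal H$. Their main theorem is the following.

**Theorem 1.1** ([6, Theorem 1.1]). *Let $\mathcal H$ be hereditary and union-closed. Assume that $\mathcal H$-DELETION has a polynomial-time constant-factor approximation, or can be solved exactly in time $2^{s^{O(1)}}n^{O(1)}$ for solution size $s$. Then for an $n$-vertex graph $G$ one can compute, in time $2^{k^{O(1)}}n^{O(1)}$,*

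- *a tree $\mathcal H$-decomposition of width $O(k^5)$, where $k=\mathbf{tw}_{\mathcal H}(G)$;*
- *an $\mathcal H$-elimination forest of depth $O(k^3)$, where $k=\mathbf{ed}_{\mathcal H}(G)$.*

The problem-specific algorithms of [6] take these decompositions as input, and we do not revisit them.

**Results.** We give an elementary proof of Theorem 1.1. To treat its two hypotheses together, fix an integer $\beta\ge1$. A *$\beta$-deletion algorithm* receives a graph $G$ and an integer $s$. It either returns a set $X$ with $|X|\le\beta s$ and $G-X\in\mathcal H$, or correctly reports that deleting at most $s$ vertices cannot put $G$ in $\mathcal H$.

**Theorem 1.2.** *Let $\mathcal H$ be hereditary and union-closed. Let $\mathcal A$ be a $\beta$-deletion algorithm running in time $f(n,s)$, where $f$ is non-decreasing in both arguments. Given an $n$-vertex graph $G$, one can compute:*

*(a) a tree $\mathcal H$-decomposition of width at most $8\beta(k+1)$, in time $2^{O(k)}f(n,4k+4)\,n^{O(1)}$, where $k=\mathbf{tw}_{\mathcal H}(G)$;*

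*(b) an $\mathcal H$-elimination forest of depth at most $k\,(8\beta(k+1)+1)$, in time $2^{O(k\log k)}f(n,4k+4)\,n^{O(1)}$, where $k=\mathbf{ed}_{\mathcal H}(G)$.*

*Both algorithms use polynomial space if $\mathcal A$ does.*

**Related work.** The proof in [6] finds $\mathcal H$-subgraphs with small neighborhoods through important separators and a packing-covering duality. It arranges them into a *separation decomposition* and contracts the pieces. It then bounds the treedepth or treewidth of the quotient, decomposes the quotient with an external algorithm, and lifts the result. Agrawal et al. [1] compute both parameters exactly, but non-uniformly and under further assumptions on $\mathcal H$.

The closest work, and the simplest earlier approach that we know, is the follow-up by Jansen, de Kroon, and Włodarczyk [7]. Given an exact deletion algorithm, it reaches width $5k+5$ by combining the recursion of Robertson and Seymour [10] with an exchange argument along disjoint paths. For elimination distance it still goes through the framework of [6]. It reaches depth $O(k^2)$ with overhead $2^{O(k^2)}$ by computing the treedepth of the quotient exactly, which is a substantial result in itself [8, 9].

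| Ingredient | [6] | [7] | here |
|---|:-:|:-:|:-:|
| important separators, packing-covering duality | yes | – | – |
| restricted separations, external treewidth algorithm | yes | – | – |
| separation decomposition, quotient graph, lifting | yes | yes | – |
| external treedepth algorithm | yes | yes | – |
| Robertson–Seymour recursion, exchange argument | – | yes | yes |
| binary search | – | – | yes |

Our main contribution is Lemma 4.1, which derives part (b) from part (a). The ideas behind part (a) are due to [7]: a boundary either splits or lies mostly in one $\mathcal H$-subgraph, and in the second case disjoint paths reveal how to shrink a deletion set. We apply the exchange to the whole boundary, so the part lying in the $\mathcal H$-subgraph need not be guessed. Both cases then yield the same kind of separator, and the recursion need not distinguish them. The argument also accepts an approximate deletion algorithm, as Theorem 1.1 requires. The price is the constant $8$ in place of $5$ when $\beta=1$.

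Czerwiński, Nadara, and Pilipczuk [4] bound treedepth by repeatedly deleting one bag of a tree decomposition, whose existence follows from a bramble argument. Our forests are also built one bag at a time. We locate the bags by the familiar halving strategy for searching in a tree.

**Organization.** Section 2 sketches the proof and Section 3 contains the definitions. Section 4 proves both theorems, and Section 5 lists two questions.

## 2 Outline

Suppose that a tree $\mathcal H$-decomposition of width $w$ is available. If $G$ is connected and has elimination distance $k\ge1$, then deleting some vertex $v$ lowers the distance to $k-1$. We do not know $v$, so we delete the non-base vertices of some bag and recurse on each remaining component with budget $k-1$. If all calls succeed, we have spent at most $w+1$ levels of depth on one unit of budget. If a call fails, its component must contain $v$. With a balanced bag, each failure halves the set of candidates for $v$. Hence $O(\log n)$ attempts per call suffice, and a recursion of depth $k$ takes FPT time.

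The tree $\mathcal H$-decomposition is built from the top down, keeping the boundary $Z$ of each unfinished part small. When $Z$ reaches the size limit, we first try to split it with a small separator. If that is impossible, most of $Z$ lies in one $\mathcal H$-subgraph with few neighbors. We then try to separate $Z$ from a set $X$ with $G-X\in\mathcal H$, which leaves $Z$ on a side that needs no further decomposition. If the flow from $Z$ to $X$ is too large for this, the endpoints of the flow in $X$ can be exchanged for fewer vertices, and we try again.

## 3 Preliminaries

Throughout, $\mathcal H$ is a non-empty class closed under induced subgraphs (*hereditary*) and disjoint unions (*union-closed*). Thus a graph is in $\mathcal H$ exactly when all its components are. We identify a vertex set $U$ with the subgraph $G[U]$, and write $U\in\mathcal H$ and $\mathbf{ed}_{\mathcal H}(U)$. The set of neighbors of $U$ outside $U$ is $N(U)$, and $N[U]=U\cup N(U)$. A *deletion set* of $G$ is a set $X$ with $G-X\in\mathcal H$. Input graphs are non-empty, and logarithms are binary.

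**Definition 3.1.** An *$\mathcal H$-elimination forest* of $G$ is a rooted forest whose nodes carry pairwise disjoint bags with union $V(G)$, such that:

1. each internal bag is a single vertex, and each leaf bag is a possibly empty set in $\mathcal H$;
2. the ends of each edge of $G$ lie in bags on a common root-to-leaf path.

Its *depth* is the largest number of edges on a root-to-leaf path. The least possible depth is $\mathbf{ed}_{\mathcal H}(G)$.

Equivalently, $\mathbf{ed}_{\mathcal H}(G)$ is $0$ for $G\in\mathcal H$, is $1+\min_v\mathbf{ed}_{\mathcal H}(G-v)$ for connected $G\notin\mathcal H$, and is the maximum over the components for disconnected $G$. It does not increase when passing to an induced subgraph.

**Definition 3.2.** A *tree $\mathcal H$-decomposition* of $G$ consists of a rooted tree decomposition $(T,\chi)$ of $G$ and a set $L$ of *base vertices*, such that:

1. each base vertex occurs in only one bag, which is the bag of a leaf;
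2. $\chi(t)\cap L\in\mathcal H$ for each node $t$.

Its *width* is $\max(0,\max_t|\chi(t)\setminus L|-1)$. The least possible width is $\mathbf{tw}_{\mathcal H}(G)$.

**Observation 3.3.** *(i) $\mathbf{tw}_{\mathcal H}(G)\le\mathbf{ed}_{\mathcal H}(G)$. (ii) Given $\mathcal H$-elimination forests of depth at most $d$ for the components of $G-S$, one can construct one for $G$ of depth at most $|S|+d$.*

*Proof.* For (i), let $L$ be the union of the leaf bags of an optimal forest. Add to each bag the bags of its ancestors, and join the trees under a new root with an empty bag. For (ii), place the vertices of $S$ on a path and hang the given forests below it, or an empty leaf if $S=V(G)$. ∎

An *$(A,B)$-separator* is a vertex set that meets every path from $A$ to $B$, including one-vertex paths. It may intersect $A$ and $B$.

**Theorem 3.4** (Menger; Ford–Fulkerson; see [3, Chapter 8]). *Given $A,B\subseteq V(G)$ and an integer $r$, one can find in polynomial time either $r$ vertex-disjoint paths from $A$ to $B$, or an $(A,B)$-separator of size less than $r$.*

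Both halves of the proof use the following form of the standard fact that some bag is a balanced separator.

**Lemma 3.5.** *Given a tree $\mathcal H$-decomposition of $G$ of width $w$ and a non-empty set $Z\subseteq V(G)$, one can find in polynomial time a set $S$ with $|S|\le w+1$ such that each component of $G-S$ is in $\mathcal H$ or contains at most $|Z|/2$ vertices of $Z$.*

*Proof.* Let $V_t$ be the union of the bags in the subtree rooted at $t$. Choose a deepest node $t$ with $|V_t\cap Z|>|Z|/2$, and put $S=\chi(t)\setminus L$. The vertices of $\chi(t)\cap L$ have all their neighbors in $\chi(t)$. So a component of $G-S$ either lies within $\chi(t)\cap L\in\mathcal H$ or avoids $\chi(t)$. In the second case it is disjoint from $V_t$ or contained in $V_c$ for a child $c$ of $t$. Either way it contains at most half of $Z$. ∎

## 4 Constructing decompositions

Fix a $\beta$-deletion algorithm $\mathcal A$ as in Theorem 1.2. Calling it with $s=0$ tests membership in $\mathcal H$.

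### 4.1 From separators to decompositions

#### 4.1.1 Building an $\mathcal H$-elimination forest

We begin with the binary search.

**Lemma 4.1.** *There is an algorithm that, given $G$, an integer $k$, and a tree $\mathcal H$-decomposition of $G$ of width $w$ with $n^{O(1)}$ nodes, either fails or returns an $\mathcal H$-elimination forest of depth at most $k(w+1)$. It does not fail if $\mathbf{ed}_{\mathcal H}(G)\le k$, and it runs in time $k!\,f(n,0)\,n^{O(1)}$.*

*Proof.* We run the following procedure on each component $W$ of $G$ with $j=k$.

> **Eliminate**$(W,j)$, for a connected set $W\subseteq V(G)$.
>
> 1. If $W\in\mathcal H$, return a single leaf with bag $W$. Otherwise, if $j=0$, fail.
> 2. Set $R:=W$. While $R\neq\emptyset$:
>    - Apply Lemma 3.5 to $G$ and $R$, obtaining $S$.
>    - Call Eliminate$(K,j-1)$ for each component $K$ of $G[W\setminus S]$.
>    - If no call fails, place $S\cap W$ above the resulting forests as in Observation 3.3(ii), and return.
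>    - Otherwise choose a component $K$ whose call failed, and set $R:=R\cap K$.
> 3. Fail.

By induction on $j$, a returned forest has depth at most $j(w+1)$.

*Running time.* A set $K$ whose call fails is not in $\mathcal H$, and so neither is the component of $G-S$ containing it. Lemma 3.5 gives $|R\cap K|\le|R|/2$. Hence the loop makes at most $\log n+1$ iterations. The calls within one iteration receive disjoint sets, so each vertex takes part in at most $(\log n+1)^i$ calls at recursion depth $i$. Using $x^k\le k!\,e^x$, the total number of calls is at most
$$n\sum_{i=0}^k(\log n+1)^i\;\le\; n(\log n+2)^k\;\le\; k!\,n^{O(1)}.$$
Each call performs one membership test and polynomial additional work.

*Success.* We show by induction on $j$ that the procedure does not fail when $\mathbf{ed}_{\mathcal H}(W)\le j$. This is clear if $W\in\mathcal H$. Otherwise $j\ge1$, and some $v\in W$ satisfies $\mathbf{ed}_{\mathcal H}(W\setminus\{v\})\le j-1$. A component $K$ avoiding $v$ has $\mathbf{ed}_{\mathcal H}(K)\le j-1$, so its call succeeds. Thus every failing component contains $v$. Therefore $v$ stays in $R$, and step 3 is never reached. ∎

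#### 4.1.2 Building a tree $\mathcal H$-decomposition

The recursion of Robertson and Seymour needs only one property from its separators.

**Definition 4.2.** A set $S\subseteq V(G)$ *reduces* $Z\subseteq V(G)$ if $|S|<|Z|$ and every component $D\notin\mathcal H$ of $G-S$ satisfies $|S|<|Z\setminus D|$.

**Lemma 4.3.** *Let $r\ge1$, and suppose that a subroutine returns, for any set $Z$ of $r$ vertices of $G$, a set that reduces $Z$. Then a tree $\mathcal H$-decomposition of $G$ of width at most $2r-2$, with at most $2n$ nodes, can be computed using polynomial time and $O(n)$ subroutine calls and membership tests.*

*Proof.* We give a recursive procedure for a non-empty set $U$ with $|N(U)|<r$. It returns a tree $\mathcal H$-decomposition of $G[N[U]]$ whose root bag contains $N(U)$ and whose base vertices lie in $U$. The initial call has $U=V(G)$.

Choose $v\in U$ and put $Z=N(U)\cup\{v\}$. If $|Z|<r$, let $S=\emptyset$. Otherwise let $S$ reduce $Z$. In both cases $|S|<r$, and
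$$|S|+|Z\cap D|<r\qquad\text{for every component }D\notin\mathcal H\text{ of }G-S. \tag{1}$$
Create a root with bag $B=Z\cup(S\cap U)$, so that $|B|\le 2r-1$. Each component $U'$ of $G[U\setminus B]$ has $N(U')\subseteq B$, and we treat it as follows.

- If $U'\in\mathcal H$, attach a leaf with bag $N[U']$ and declare the vertices of $U'$ to be base vertices.
- Otherwise $U'$ lies in a component $D\notin\mathcal H$ of $G-S$. A vertex of $N(U')\setminus S$ belongs to both $D$ and $Z$, so $|N(U')|<r$ by (1). Recurse on $U'$ and attach the result below the root.

Every vertex and edge of $G[N[U]]$ lies within $B$ or within some $N[U']$. The subtree for $U'$ shares only the vertices of $N(U')$ with the rest of the tree, and these lie both in its top bag and in $B$. So we obtain a tree $\mathcal H$-decomposition with at most $2r-1$ non-base vertices per bag. Different calls choose different vertices $v$, and the attached leaves have disjoint non-empty sets of base vertices. Hence there are at most $n$ calls and at most $2n$ nodes. ∎

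### 4.2 Finding separators

It remains to supply the subroutine. Step 2 below is the exchange of [7], applied to all of $Z$.

**Lemma 4.4.** *Let $p=k+1$ and $r=4\beta p+1$. There is an algorithm that, given $G$, $k$, and a set $Z$ of $r$ vertices, either fails or returns a set that reduces $Z$. It does not fail if $\mathbf{tw}_{\mathcal H}(G)\le k$, and it runs in time $(4^r+f(n,4p))\,n^{O(1)}$.*

*Proof.* The algorithm has two steps, both implemented with Theorem 3.4.

> 1. For each pair of disjoint sets $Z_1,Z_2\subseteq Z$ of size $p+1$, look for a $(Z_1,Z_2)$-separator of size at most $p$. If one is found, return it.
> 2. Set $X:=V(G)$ and repeat:
>    - If there is a $(Z,X)$-separator of size less than $r$, return it.
>    - Otherwise take $r$ disjoint paths from $Z$ to $X$, and let $Y\subseteq X$ be the set of their last vertices.
>    - Run $\mathcal A$ on $G'=G-(X\setminus Y)$ with $s=4p$. If it returns a set $Y'$, put $X:=(X\setminus Y)\cup Y'$. Otherwise fail.

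The set $X$ is always a deletion set of $G$. Each exchange shrinks it, because $|Y'|\le4\beta p<r=|Y|$. So there are at most $n$ exchanges, and the time bound follows.

*Correctness.* If $S$ is returned in step 1, then each component $D$ of $G-S$ avoids $Z_1$ or $Z_2$, so $|Z\setminus D|\ge p+1>|S|$. If $S$ is returned in step 2, then each component $D\notin\mathcal H$ of $G-S$ meets the deletion set $X$. It therefore avoids $Z$, so $|Z\setminus D|=r>|S|$. In both cases $|S|<r$, and $S$ reduces $Z$.

*Success.* Assume that $\mathbf{tw}_{\mathcal H}(G)\le k$ and that step 1 returns nothing. For the analysis, apply Lemma 3.5 to $Z$ and an optimal decomposition, obtaining a set $S^*$ with $|S^*|\le p$.

List $Z$ so that, for each component of $G-S^*$, the vertices from that component are consecutive. By step 1, the set $S^*$ does not separate the first $p+1$ vertices of the list from the last $p+1$. So some component $C$ of $G-S^*$ meets both groups. It then contains everything listed between them, which gives
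$$|Z\setminus C|\le2p<r/2.$$
As $C$ contains more than half of $Z$, Lemma 3.5 shows that $C\in\mathcal H$.

Now consider a call to $\mathcal A$ in step 2. A path that ends outside $C$ either starts in $Z\setminus C$ or meets $S^*$. The paths are disjoint, so $|Y\setminus C|\le3p$. Delete from $G'$ all its vertices in $S^*\cup(Y\setminus C)$, of which there are at most $4p$. Each remaining component avoids $S^*$, so it is contained in $C$ or disjoint from $C$. In the first case it is in $\mathcal H$ because $C$ is. In the second case it avoids $Y$, hence all of $X$, and again it is in $\mathcal H$. Since $\mathcal H$ is union-closed, $G'$ has a deletion set of size at most $4p$. So $\mathcal A$ returns a set, and the algorithm does not fail. ∎

### 4.3 Summary of the decomposition results

*Proof of Theorem 1.2.* For (a), try $k'=0,1,2,\dots$ in turn. For each value, run Lemma 4.3 with $r=4\beta(k'+1)+1$ and the subroutine of Lemma 4.4, moving to the next value if the subroutine fails. The first completed run has $k'\le\mathbf{tw}_{\mathcal H}(G)$ and gives width at most $2r-2=8\beta(k'+1)$.

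For (b), let $k=\mathbf{ed}_{\mathcal H}(G)$. By (a) and Observation 3.3(i), we obtain a tree $\mathcal H$-decomposition of width $w\le8\beta(k+1)$ with at most $2n$ nodes. Run Lemma 4.1 with $k'=0,1,2,\dots$ until it succeeds. This happens for some $k'\le k$, so the depth is at most $k(w+1)$.

The time bounds follow from the lemmas and the monotonicity of $f$. Every recursion has depth $O(n)$ and stores polynomially much per call, apart from the space used by $\mathcal A$. ∎

*Proof of Theorem 1.1.* An exact algorithm is a $1$-deletion algorithm. An approximation with ratio at most $\beta$ becomes a $\beta$-deletion algorithm if we return its output when that has size at most $\beta s$, and answer negatively otherwise. In both cases $f(n,s)=2^{s^{O(1)}}n^{O(1)}$. Theorem 1.2 then gives width $O(k)$ and depth $O(k^2)$ in time $2^{k^{O(1)}}n^{O(1)}$. ∎

## 5 Conclusion

The decomposition theorem of [6] follows from Menger's theorem, an exchange argument, and two short recursions. Once a tree $\mathcal H$-decomposition is known, approximating the elimination distance needs only a membership test for $\mathcal H$.

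**Better approximation.** Lemma 4.1 spends a whole bag on each unit of elimination distance. Can depth $O(k)$ be reached in time $2^{k^{O(1)}}n^{O(1)}$ under the hypotheses of Theorem 1.1?

**Faster algorithms.** Apart from $\mathcal A$, the only superpolynomial steps are the enumeration in Lemma 4.4 and the recursion in Lemma 4.1. If $\mathcal H$-DELETION has a polynomial-time constant-factor approximation, is there an equally short construction of both decompositions, with width and depth $k^{O(1)}$, in polynomial time?

## References

[1] A. Agrawal, L. Kanesh, D. Lokshtanov, F. Panolan, M. S. Ramanujan, S. Saurabh, and M. Zehavi. Deleting, eliminating and decomposing to hereditary classes are all FPT-equivalent. SODA 2022. arXiv:2104.09950.

[2] J. Bulian and A. Dawar. Graph isomorphism parameterized by elimination distance to bounded degree. *Algorithmica* 75, 2016.

[3] M. Cygan, F. V. Fomin, Ł. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk, and S. Saurabh. *Parameterized Algorithms*. Springer, 2015.

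[4] W. Czerwiński, W. Nadara, and M. Pilipczuk. Improved bounds for the excluded-minor approximation of treedepth. ESA 2019. arXiv:1904.13077.

[5] E. Eiben, R. Ganian, T. Hamm, and O. Kwon. Measuring what matters: A hybrid approach to dynamic programming with treewidth. MFCS 2019.

[6] B. M. P. Jansen, J. J. H. de Kroon, and M. Włodarczyk. Vertex deletion parameterized by elimination distance and even less. STOC 2021. Full version (cited here): arXiv:2103.09715.

[7] B. M. P. Jansen, J. J. H. de Kroon, and M. Włodarczyk. 5-approximation for $\mathcal H$-treewidth essentially as fast as $\mathcal H$-deletion parameterized by solution size. ESA 2023, LIPIcs 274, 66:1–66:16. arXiv:2306.17065.

[8] W. Nadara, M. Pilipczuk, and M. Smulewicz. Computing treedepth in polynomial space and linear FPT time. ESA 2022. arXiv:2205.02656.

[9] F. Reidl, P. Rossmanith, F. Sánchez Villaamil, and S. Sikdar. A faster parameterized algorithm for treedepth. ICALP 2014. arXiv:1401.7540.

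[10] N. Robertson and P. D. Seymour. Graph minors. XIII. The disjoint paths problem. *J. Combin. Theory Ser. B* 63, 1995.
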